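\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{hyperref,amsmath,amsfonts,amssymb}
\biboptions{sort&compress}
\newcommand{\cg}{c_{\rm GW}}

\begin{document}

\begin{frontmatter}

\title{Gravitational Waves and the Duration of Inflation in Nonminimal Derivative Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nonminimal Derivative Coupling (NDC) of a scalar field to the Einstein tensor was proposed as a source of inflation that needs no potential. In an empty, flat Friedmann universe, it is known to produce no acceleration when gravitational waves have their measured speed $\cg$. We show that this statement fails once dust or negative curvature is added, and we replace it by an optimal bound that requires no symmetry. Suppose that matter has non-negative density and pressure and that the level sets of the field are compact and spacelike. If $\cg^2\geq0$ at a single point, then an expansion with $\ddot a/\dot a\geq\gamma>0$ everywhere, where $a$ is the local scale factor, must end within a proper time $\gamma^{-1}\ln[2/(1+\cg^2)]\leq\gamma^{-1}\ln2$. The proof rests on an exact Raychaudhuri equation whose matter source is $\cg^2\rho+3p$. We also obtain a monotonic quantity for all homogeneous models, an extension to arbitrary potentials, and a bound with optimal constant on the instantaneous acceleration of stable flat solutions.
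\end{abstract}

\end{frontmatter}

\section{Introduction}

Most models of inflation attribute the accelerated expansion to the potential energy of a scalar field. Since the potential has to be rather special, it is natural to ask whether a coupling between the field and curvature could do the same job. Couplings that involve derivatives of the field are interesting candidates, because in general no conformal transformation removes them \cite{Amendola}.

The best studied example is the Nonminimal Derivative Coupling (NDC). We consider it in the form
\begin{equation}\label{lagr}
L=\sqrt{-g}\left[\frac{R}{2}-\frac12\Big(g^{\mu\nu}+\kappa(\phi)\,G^{\mu\nu}\Big)\nabla_\mu\phi\nabla_\nu\phi-V(\phi)\right]+L_{\rm m}\;,
\end{equation}
where $G^{\mu\nu}$ is the Einstein tensor and $L_{\rm m}$ describes minimally coupled matter. This is a Horndeski theory \cite{Horndeski}, so its field equations are of second order. We call \emph{original NDC} the case in which $\kappa$ is a positive constant and $V=0$. Sushkov found that its flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) solutions begin with a quasi-de Sitter stage \cite{Sushkov}. Matter, anisotropy and spatial curvature were later included in \cite{SSV16,SSV20,SG23}, where further accelerated branches and bounces appear.

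The coupling also changes the speed $\cg$ of gravitational waves. Bruneton \emph{et al.} observed that this speed becomes imaginary in the quasi-de Sitter stage \cite{Bruneton}, and the resulting instability was studied in \cite{Quiros} and, recently, in \cite{KS26}. Torres and de Melo Santos compared the accelerated region of phase space with the allowed values of $\cg$ \cite{Torres}. They concluded that the original NDC, in a flat FLRW universe without matter, has no accelerated solution compatible with the speed measured in GW170817 \cite{GW}. For general Horndeski theories on FLRW backgrounds, Lombriser and Taylor had argued that an acceleration which is absent in the Einstein frame requires a significant evolution of $\cg$ or of the Planck mass \cite{LT}.

All those arguments concern highly symmetric backgrounds. They leave open the possibility that some combination of matter, curvature, shear and inhomogeneity lets NDC inflate while $\cg$ stays real. In fact, we will see that dust alone is enough to produce stable accelerated solutions with $\cg$ arbitrarily close to one.

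Our goal is to determine how much acceleration NDC can produce in general. For the original NDC with ordinary matter and compact slices, we show that an inflation with $\ddot a/\dot a\geq\gamma$ cannot continue for a time $\gamma^{-1}\ln2$ once $\cg$ is real at even one point. For a nearly de Sitter expansion this is less than one e-fold. The result is nonlinear, assumes no symmetry, and has an optimal constant. It also does not require extrapolating the present value of $\cg$ to the early universe, which was the main caveat in \cite{Torres}.

In Section \ref{sec2}, we derive an exact Raychaudhuri equation for \eqref{lagr}. In Section \ref{sec3}, we state and prove three bounds on the acceleration and construct solutions that approach them. In Section \ref{sec4}, we discuss which scenarios remain possible.

\section{Nonminimal Derivative Coupling without Symmetry}\label{sec2}

We begin with the conventions. We set $8\pi G=c=1$, use the signature $(-,+,+,+)$, and consider smooth solutions. We define
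\begin{equation}\label{defu}
X\equiv-\frac12\nabla^\mu\phi\nabla_\mu\phi\;,\qquad u\equiv\kappa X\;,\qquad \cg^2\equiv\frac{1-u}{1+u}\;,
\end{equation}
so that $1+u=2/(1+\cg^2)$. We always assume $u>-1$, which is automatic for $\kappa\geq0$ and $X\geq0$. In the normalization of \cite{Torres}, $u$ is $4\pi\kappa\dot\phi^2$. On FLRW backgrounds, \eqref{defu} is the known speed of tensor modes. We discuss its meaning on other backgrounds at the end of this Section.

Suppose that $\nabla\phi$ is timelike. Changing the sign of $\phi$ if necessary, we take $t=\phi$ as a future-directed time coordinate. We transport the spatial coordinates along the unit normal $n^\mu$ of the slices $\Sigma_t$ of constant $\phi$. Then
\begin{equation}\label{adm}
ds^2=-N^2dt^2+h_{ij}\,dx^idx^j\;,\qquad X=\frac{1}{2N^2}\;,\qquad u=\frac{\kappa(t)}{2N^2}\;,
\end{equation}
where $N$ and $h_{ij}$ depend on all four coordinates. A dot denotes the proper time derivative $N^{-1}\partial_t$. The local scale factor is $a\equiv(\det h_{ij})^{1/6}$, and $H\equiv\dot a/a$. The extrinsic curvature is $K_{ij}=Hh_{ij}+\sigma_{ij}$, and $\sigma^2\equiv\frac12\sigma_{ij}\sigma^{ij}$. We write $\mathcal R$ and $\Delta$ for the scalar curvature and the Laplacian of $h_{ij}$.

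Matter will enter only through $\rho\equiv T_{\mu\nu}n^\mu n^\nu$ and $p\equiv\frac13h^{ij}T_{ij}$, so energy fluxes and anisotropic stresses are allowed. Both $\rho$ and $p$ are non-negative for any mixture of dust, radiation, collisionless particles and electromagnetic fields, in any state of motion.

The Gauss equation reads
\begin{equation}\label{gauss}
G_{nn}\equiv G_{\mu\nu}n^\mu n^\nu=3H^2-\sigma^2+\tfrac12\mathcal R\;,
\end{equation}
and the coupling term in \eqref{lagr} equals $-uG_{nn}$. Hence, up to a total derivative,
\begin{equation}\label{ladm}
L=Na^3\Big[(1+u)(\sigma^2-3H^2)+\tfrac12(1-u)\mathcal R+X-V\Big]+L_{\rm m}\;.
\end{equation}
Since $u$, $X$, $H^2$ and $\sigma^2$ are all proportional to $N^{-2}$, varying $N$ gives the constraint
\begin{equation}\label{constr}
(1+3u)(3H^2-\sigma^2)+\tfrac12(1+u)\mathcal R=X+V+\rho\;.
\end{equation}
Next, take $\delta h_{ij}=2\psi h_{ij}$, with $\psi$ of compact support. Then
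\begin{equation}
\delta a=\psi a\;,\quad \delta H=\dot\psi\;,\quad\delta\sigma^2=0\;,\quad\delta\mathcal R=-2\psi\mathcal R-4\Delta\psi\;,\quad \delta L_{\rm m}=3Na^3p\,\psi\;.
\end{equation}
Integrating by parts in time and in space, we find
\begin{equation}\label{trace}
6\big[(1+u)H\big]^{\displaystyle\cdot}+3(1+u)(3H^2+\sigma^2)+\tfrac12(1-u)\mathcal R+3(X-V+p)=\frac2N\,\Delta\big[N(1-u)\big]\;.
\end{equation}

Notice that the ratio between the coefficients of $\mathcal R$ in \eqref{trace} and in \eqref{constr} is exactly $\cg^2$. We can therefore eliminate the spatial curvature by subtracting $\cg^2$ times \eqref{constr} from \eqref{trace}. The remaining coefficients simplify as follows:
\begin{align}
(1+u)-\cg^2(1+3u)&=\frac{4u^2}{1+u}\;, & 3+\cg^2&=\frac{2(2+u)}{1+u}\;,\nonumber\\
3(1+u)+\cg^2(1+3u)&=\frac{4(1+2u)}{1+u}\;, & 3-\cg^2&=\frac{2(1+2u)}{1+u}\;.
\end{align}
Dividing by $6(1+u)$ and using $\ddot a/a=\dot H+H^2$, we obtain
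\begin{equation}\label{ray}
\frac{\ddot a}{a}+\frac{H\dot u}{1+u}=\frac{1+2u}{(1+u)^2}\,\frac V3-\frac{\cg^2\,\rho+3p}{6(1+u)}-P+\frac{\Delta[N(1-u)]}{3N(1+u)}\;,
\end{equation}
where
\begin{equation}\label{defP}
P\equiv\frac{6u^2H^2+2(1+2u)\sigma^2+(2+u)X}{3(1+u)^2}\;.
\end{equation}
For $u=0$, this is the Raychaudhuri equation of general relativity \cite{Ray}. In NDC, the combination $\rho+3p$ is replaced by $\cg^2\rho+3p$. Thus, the condition for gravitational waves to propagate also fixes the sign of the matter term.

To separate the effect of the coupling from that of a potential, we define the \emph{self-acceleration}
\begin{equation}\label{defA}
\mathcal A\equiv\frac{\ddot a}{a}-\frac{V_+}{3}\;,\qquad V_+\equiv\max(V,0)\;.
\end{equation}
In the original NDC, $\mathcal A$ is just $\ddot a/a$. The range $0\leq\cg^2\leq3$ corresponds to $-\frac12\leq u\leq1$, where $P\geq0$ and $0\leq(1+2u)/(1+u)^2\leq1$. So, at any point where $\rho\geq0$, $p\geq0$ and $0\leq\cg^2\leq3$,
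\begin{equation}\label{ineq}
\mathcal A+\frac{H\dot u}{1+u}\leq\frac{\Delta[N(1-u)]}{3N(1+u)}\;,
\end{equation}
and the inequality is strict if $X>0$.

For spatially homogeneous solutions, the Laplacian term is absent, and \eqref{ray} holds even at instants when $\dot\phi=0$. Indeed, it extends by continuity to the closure of the set where $\dot\phi\neq0$. Outside that closure, $\phi$ is locally constant and \eqref{ray} is the equation of general relativity.

For the examples, we will also need the scalar field equation. When $\kappa$ and $V$ are constant, it is $\nabla_\mu[(g^{\mu\nu}+\kappa G^{\mu\nu})\nabla_\nu\phi]=0$. In a homogeneous model with $G_{\mu i}n^\mu=0$, such as FLRW or Bianchi I, it integrates to the known conservation law \cite{SSV16,SSV20}
\begin{equation}\label{charge}
a^3\dot\phi\,(1-\kappa G_{nn})=\text{constant}\;.
\end{equation}

As a final comment, $\cg$ is a propagation speed on every background \eqref{adm}. This is a particular case of Reall's analysis of characteristics in Horndeski theories \cite{Reall}, and it can be seen directly. Take a high-frequency perturbation of $h_{ij}$ alone, with proper frequency $\omega$, wave vector $k_i$, and a transverse traceless amplitude $e_{ij}$. By \eqref{ladm}, its second derivatives drop out of the constraints, and they enter the other metric equations through $[(1+u)\omega^2-(1-u)k^2]e_{ij}$. The scalar field equation adds one linear condition on the two components of $e_{ij}$. At least one polarization therefore has $\omega^2=\cg^2k^2$, and its frequency is imaginary wherever $\cg^2<0$.

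\section{Gravitational Waves Constraint over Self-Acceleration}\label{sec3}

We will consider two requirements. The weak one is that $\cg$ be real. The strong one is the measured range \cite{GW}
\begin{equation}\label{ligo}
-3\times10^{-15}\leq\cg-1\leq7\times10^{-16}\;.
\end{equation}
For matter with $\rho\geq0$ and $p\geq0$, we have the three results below.

\begin{enumerate}
\item[(R1)] \emph{No symmetry.} Let $\kappa(\phi)\geq0$ and let $V(\phi)$ be arbitrary. Consider a region $t_1\leq t\leq t_2$ of the form \eqref{adm} whose slices are compact and without boundary. Suppose that $H>0$ and $\mathcal A\geq\gamma H$ in this region, for a constant $\gamma>0$. If $\cg^2(x)\geq0$ at one point $x$ of $\Sigma_{t_1}$, then the proper length $\tau$ of every causal curve in the region satisfies
\begin{equation}\label{r1}
\gamma\,\tau<\ln\frac{2}{1+\cg^2(x)}\leq\ln2\;.
\end{equation}
The first inequality is optimal for every value $0\leq\cg^2(x)<1$, already in the original NDC.

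\item[(R2)] \emph{Homogeneous models.} Let $\kappa(\phi)$ have any sign and let $V\leq0$. In any FLRW, Bianchi or Kantowski-Sachs solution with homogeneous $\phi$, the quantity $\dot a/(1+\cg^2)$ is non-increasing as long as $0\leq\cg^2\leq3$. In particular, during such an expansion,
\begin{equation}\label{r2}
\frac{(aH)_{\rm final}}{(aH)_{\rm initial}}\leq\frac{1+c_{\rm GW,\,final}^2}{1+c_{\rm GW,\,initial}^2}\;.
\end{equation}
For $\kappa\geq0$, the right-hand side is at most $2$, and this constant is optimal.

\item[(R3)] \emph{Stable flat models.} Consider an expanding flat FLRW solution of the original NDC, empty or filled with one or two perfect fluids of constant equation of state. At every instant when the scalar mode has neither a ghost nor a gradient instability,
\begin{equation}\label{r3}
\frac{\ddot a}{aH^2}<\frac{11}{3}\,\frac{1-\cg^2}{1+\cg^2}\;.
\end{equation}
The constant $11/3$ is optimal. In particular, there are stable accelerated solutions with dust for which $\cg$ is arbitrarily close to one.
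\end{enumerate}

Let us first prove \eqref{r1}. The only term in \eqref{ineq} that we do not control is the Laplacian, so we follow the point of each slice where it has the right sign. This is the usual form of the maximum principle for geometric flows \cite{Hamilton}; for a use of maximum principles in inhomogeneous cosmology within general relativity, see \cite{KlebanSenatore}. Define the continuous functions
\begin{equation}
\bar N(t)\equiv\max_{\Sigma_t}N\;,\qquad m(t)\equiv\min_{\Sigma_t}u=\frac{\kappa(t)}{2\bar N(t)^2}\geq0\;,
\end{equation}
and let $x_t$ be a point of $\Sigma_t$ where $N=\bar N(t)$. The coupling $\kappa$ is non-negative and constant on each slice, so
\begin{equation}
N(1-u)=N-\frac{\kappa(t)}{2N}
\end{equation}
is an increasing function of $N$. It thus attains its maximum at $x_t$, where $\Delta[N(1-u)]\leq0$.

Suppose that $m(t)\leq1$. Then $0\leq\cg^2\leq1$ at $x_t$, and \eqref{ineq} applies there, with strict inequality. Using $\mathcal A\geq\gamma H$ and dividing by $H>0$, we find
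\begin{equation}
\partial_t\ln(1+u)\big|_{x_t}=\bar N\,\frac{\dot u}{1+u}\bigg|_{x_t}<-\gamma\bar N(t)\;.
\end{equation}
Now, $m(t')\leq u(t',x_t)$ for all $t'$, with equality at $t'=t$. Hence the upper right Dini derivative satisfies
\begin{equation}\label{dini}
D^+\ln\big[1+m(t)\big]<-\gamma\bar N(t)\qquad\text{whenever }m(t)\leq1\text{ and }t<t_2\;.
\end{equation}
No continuity of $x_t$ in $t$ is needed for this step.

By hypothesis, $m(t_1)\leq u(x)\leq1$. Let $t_*\leq t_2$ be the largest time such that $m\leq1$ on $[t_1,t_*]$. If $t_*<t_2$, then \eqref{dini} gives $m<m(t_*)\leq1$ immediately after $t_*$, which contradicts the definition of $t_*$. So \eqref{dini} holds on all of $[t_1,t_2)$. The continuous function $\ln(1+m)+\gamma\int_{t_1}^t\bar N\,dt'$ then has a negative Dini derivative everywhere, and is strictly decreasing. Along any causal curve, $d\tau\leq N\,dt\leq\bar N\,dt$. Therefore,
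\begin{equation}
\gamma\,\tau\leq\gamma\int_{t_1}^{t_2}\bar N\,dt<\ln\frac{1+m(t_1)}{1+m(t_2)}\leq\ln\big[1+u(x)\big]=\ln\frac{2}{1+\cg^2(x)}\;,
\end{equation}
which is \eqref{r1}.

We can translate this bound into e-folds. Take $V\leq0$, and suppose that $0<H_-\leq H\leq H_+$ and $-\dot H/H^2\leq\epsilon<1$ in the region. Then we may choose $\gamma=(1-\epsilon)H_-$, and along every flow line of $n^\mu$,
\begin{equation}\label{efolds}
\ln\frac{a_{\rm final}}{a_{\rm initial}}<\frac{H_+}{(1-\epsilon)H_-}\,\ln\frac{2}{1+\cg^2(x)}\;.
\end{equation}
The last logarithm is below $0.7$ if $\cg(x)$ is real, and below $3\times10^{-15}$ if $\cg(x)$ satisfies \eqref{ligo}.

We now turn to (R2). In the homogeneous case, multiplying \eqref{ineq} by $a(1+u)/2$ gives
\begin{equation}\label{mono}
\left(\frac{\dot a}{1+\cg^2}\right)^{\displaystyle\cdot}\leq\frac{a\,V_+}{3(1+\cg^2)}\;.
\end{equation}
For $V\leq0$, the right-hand side vanishes, and \eqref{r2} follows. Under \eqref{ligo}, the comoving Hubble radius can then shrink by less than four parts in $10^{15}$, however long the expansion lasts.

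The monotonicity has two other consequences in the range $0\leq\cg^2\leq3$. First, $\dot a$ cannot pass from negative to positive values, so there is no bounce, even with positive spatial curvature. Second, before any instant with $H_0>0$ we have $\dot a\geq a_0H_0/(1+c_{\rm GW,0}^2)$. Since $a>0$, the solution cannot have remained regular and in that range for a proper time longer than $(1+c_{\rm GW,0}^2)/H_0$.

Let us now show that \eqref{r1} and \eqref{r2} are optimal. We use the original NDC, in units such that $\kappa=1$, and a Bianchi I metric on a torus with a comoving perfect fluid. In this example $t$ denotes proper time. Varying \eqref{ladm} with respect to the anisotropies shows that $a^3(1+u)\sigma^i{}_j$ is constant, and \eqref{charge} is solved by $G_{nn}=1$. Then \eqref{constr} and \eqref{trace} determine $\rho$ and $p$. Thus, any positive function $u(t)$ and any constant $s\geq0$ give a solution through
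\begin{equation}\label{family}
\sigma=\frac{s}{a^3(1+u)}\;,\qquad3H^2=1+\sigma^2\;,\qquad\rho=1+2u\;,\qquad p=-\rho-\frac{2\dot u}{3H}\;.
\end{equation}

Fix $0<u_2<u_1\leq1$ and $s>0$. Take $a(0)=1$, $H>0$, and $1+u=(1+u_1)e^{-\lambda t}$ for $0\leq t\leq\tau$, where $\lambda\tau=\ln[(1+u_1)/(1+u_2)]$. Since $a\geq1$, we have $1\leq3H^2\leq1+s^2$. Hence $p>0$ for large $\lambda$. Also, $a\to1$ uniformly as $\lambda\to\infty$, so that $\sigma\geq s/3$ for large $\lambda$. Differentiating $3H^2=1+\sigma^2$, with $\dot\sigma=(\lambda-3H)\sigma$, we find
\begin{equation}
\frac{\ddot a}{\dot a}=H+(\lambda-3H)\frac{\sigma^2}{1+\sigma^2}\;\geq\;\Big[\lambda-\sqrt{3(1+s^2)}\,\Big]\frac{s^2}{9+s^2}\equiv\gamma\;.
\end{equation}
Letting $\lambda\to\infty$ and then $s\to\infty$, we obtain $\gamma\tau\to\ln[(1+u_1)/(1+u_2)]$. Since $\dot a$ grows at least by the factor $e^{\gamma\tau}$, these solutions come arbitrarily close to equality in \eqref{r2}. Letting also $u_2\to0$, they do the same for \eqref{r1}, and $u_1=1$ gives the constants $\ln2$ and $2$. This completes the proofs of (R1) and (R2).

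Those solutions have $p>\rho$, but much of the bound is reached with dust. For $s=0$ and $p=0$, \eqref{family} is the de Sitter ``screening branch'' of \cite{SSV16}, with $a^3(1+2u)$ constant and $\gamma=H$. As $u$ falls from $1$ towards $0$, $\gamma\tau$ approaches $\frac13\ln3$, which is more than half of $\ln2$.

It remains to prove (R3). For a flat FLRW solution with $u>0$, we introduce the variables
\begin{equation}
b\equiv\frac{\ddot a}{aH^2}\;,\qquad z\equiv-\frac{\dot u}{H}\;,\qquad r\equiv\frac{1}{3\kappa H^2}-1>-1\;.
\end{equation}
Equation \eqref{trace} and the derivative of \eqref{charge} become
\begin{subequations}\label{flat}
\begin{align}
z&=(1+u)\left(b+\frac12\right)+\frac32u(1+r)+\frac{p}{2H^2}\;,\label{flata}\\
(z-6u)\,r&=4u(1-b)\;.\label{flatb}
\end{align}
\end{subequations}
The constraint is $\rho=3(1+3u)H^2-X$. Together with $\dot\rho=-3H(\rho+p)$, it gives
\begin{equation}\label{rhop}
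(\rho+p)/H^2=2(1+3u)(1-b)+z(2-r)\;.
\end{equation}

For scalar perturbations we use the result of De Felice and Tsujikawa, Eqs. (23) and (25) of \cite{DFT}. The absence of ghosts and of gradient instabilities requires $Q_S>0$ and $c_S^2\geq0$, where
\begin{align}
Q_S&=\frac{w_1(4w_1w_3+9w_2^2)}{3w_2^2}\;,\\
Q_Sc_S^2&=\frac{2w_1^2w_2H-w_2^2w_4+4w_1w_2\dot w_1-2w_1^2\dot w_2-2w_1^2(\rho+p)}{w_2^2}\;.
\end{align}
The original NDC has the Horndeski functions $K=X$, $G_3=0$, $G_4=\frac12$ and $G_5=\frac12\kappa\phi$, for which
\begin{equation}
w_1=1+u\;,\quad w_2=2H(1+3u)\;,\quad w_3=3X-9H^2(1+6u)\;,\quad w_4=1-u\;.
\end{equation}
Thus $\dot w_1=-zH$ and $\dot w_2=2H^2[(b-1)(1+3u)-3z]$. When we substitute \eqref{rhop}, the terms containing $b$ cancel, and we are left with
\begin{align}
Q_S&=\frac{3u(1+u)\,[4u+(1+u)r]}{(1+3u)^2}\;,\label{QS}\\
Q_Sc_S^2&=\frac{8u^2(1+3u)-z(1+u)\,[8u-(1+u)r]}{2(1+3u)^2}\;.\label{FS}
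\end{align}
Note that $Q_S>0$ requires $u>0$, as we assumed.

Inequality \eqref{r3} says that $b<11u/3$. Suppose, on the contrary, that $b\geq11u/3$. We show that \eqref{FS} is then negative, by considering two cases.
\begin{enumerate}
\item[(i)] If $r\leq0$, then $8u-(1+u)r\geq8u$. Since $p\geq0$, \eqref{flata} gives $z>\frac{11}{3}u(1+u)$. Hence
\begin{equation}
z(1+u)[8u-(1+u)r]>\tfrac{88}{3}u^2(1+u)^2>8u^2(1+3u)\;.
\end{equation}
\item[(ii)] If $r>0$, then \eqref{flata} gives $z-6u\geq D/6$, where $D\equiv3-2u+22u^2>0$. From \eqref{flatb}, it follows that $b<1$ and $r\leq8u(3-11u)/D$. Therefore,
\begin{equation}
8u-(1+u)r\geq\frac{8u\,[D-(1+u)(3-11u)]}{D}=\frac{24u^2(2+11u)}{D}\;.
\end{equation}
Since $z(1+u)>D/6$, we obtain
\begin{equation}
z(1+u)[8u-(1+u)r]>4u^2(2+11u)>8u^2(1+3u)\;.
\end{equation}
\end{enumerate}
In both cases $Q_Sc_S^2<0$, which proves \eqref{r3}. With \eqref{ligo}, it gives $\ddot a/(aH^2)\lesssim1.1\times10^{-14}$.

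To see that $11/3$ is optimal, take $p=0$ and $b=\beta u$, with $0<\beta<11/3$ fixed and $u$ small. Eliminating $z$ from \eqref{flat} leaves a quadratic equation for $r$ with exactly one positive root. For this root,
\begin{equation}
r=8u+8(8-3\beta)u^2+O(u^3)\;,\qquad z=\tfrac12+O(u)\;,\qquad\kappa\rho=1+O(u)\;.
\end{equation}
Seen as a linear system for $z$ and $b$, \eqref{flat} has determinant $4u+(1+u)r>0$. These values of $u$ and $r$ are therefore regular initial data for a dust solution, which has $b=\beta u$ at the initial instant. From \eqref{QS} and \eqref{FS},
\begin{equation}
Q_S=36u^2+O(u^3)\;,\qquad c_S^2=\frac{11-3\beta}{18}+O(u)\;.
\end{equation}
So, for all small enough $u$, there is a time interval during which this solution accelerates, has no ghost, has $0<c_S^2<1$, and satisfies \eqref{ligo}. Since $\beta$ can be arbitrarily close to $11/3$, (R3) is proved.

We can now compare with \cite{Torres}. Without matter, the constraint gives $r=(1+2u)/u$, and \eqref{flat} gives $b=(6u^2-3u-2)/(1+3u+6u^2)$. Acceleration then requires $u>(3+\sqrt{57})/12$, and hence $\cg^2<0.065$, in agreement with that work. The solutions above show that no threshold of this kind survives the addition of dust.

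The threshold does not survive negative curvature either. Take an empty open FLRW solution of the original NDC, and let $y\equiv3\kappa H^2$, $v\equiv z/u$ and $\theta\equiv2uy/(1+2uy)$. By \eqref{gauss} and \eqref{constr}, $1-\kappa G_{nn}=(1+2uy)/(1+u)$. The derivative of \eqref{charge} and equation \eqref{ray} then read
\begin{equation}
\left(\frac12+\theta-\frac{u}{1+u}\right)v=3-2\theta(1-b)\;,\qquad b=\frac{uv}{1+u}-\frac{u\,[2u+(2+u)/y]}{(1+u)^2}\;.
\end{equation}
For small $u$, these equations determine the evolution of $u$ and $y$. Differentiating \eqref{constr}, one checks that they imply $\mathcal R\propto a^{-2}$, as required. Uniformly in $0<\theta<1$ and $y\geq4$, they give
\begin{equation}
v=\frac{6-4\theta}{1+2\theta}+O(u)\geq\frac23+O(u)\;,\qquad\frac bu=v-\frac2y+O(u)\geq\frac16+O(u)\;.
\end{equation}
Start with any sufficiently small $u$ and any $y_1>4$, so that $\mathcal R<0$. While $y\geq4$, $u$ decreases, $0<b<1$, and $y$ falls more slowly than $a^{-2}$. The expansion thus accelerates for at least $\frac12\ln(y_1/4)$ e-folds, which is arbitrarily many, while \eqref{ligo} holds. We make no claim about the stability of these solutions. They show that a general bound must involve the rate of acceleration, as in \eqref{r1}, or the growth of $aH$, as in \eqref{r2}.

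Finally, some negative pressures can be allowed. Subtracting \eqref{constr} itself from \eqref{trace} and using \eqref{gauss}, we obtain a second form of \eqref{ray}:
\begin{equation}
\frac{\ddot a}{a}+\frac{H\dot u}{1+u}=\frac{2V-(\rho+3p)-2X(2-\kappa G_{nn})}{6(1+u)}-\frac23\sigma^2+\frac{\Delta[N(1-u)]}{3N(1+u)}\;.
\end{equation}
For $\kappa\geq0$, this implies \eqref{ineq} whenever $\rho+3p\geq0$ and $\kappa G_{nn}\leq2$. Those two conditions can therefore replace $\rho\geq0$ and $p\geq0$ in (R1) and (R2). When \eqref{charge} applies with a nonzero constant, $1-\kappa G_{nn}$ never changes sign. The second condition then holds at all times for any solution that ever reaches the low-curvature regime $\kappa G_{nn}<1$.

\section{Conclusion}\label{sec4}

The speed of gravitational waves does not forbid acceleration in NDC, but it limits the total amount. Self-acceleration forces the largest value of $\cg^2$ on a slice to grow. For $\kappa\geq0$, this value can only grow from $0$ to $1$ while waves propagate, and that is the origin of the constant $\ln2$.

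For $\kappa\geq0$, (R1) leaves three scenarios for a long inflation: (A) it is driven by a positive potential or by matter with negative pressure, in which case the coupling may still help by adding friction \cite{GK}, but it no longer replaces the potential; (B) it is driven by the coupling, and $\cg^2<0$ at \emph{every} point of every slice that is followed by a proper time $\gamma^{-1}\ln2$ of inflation, so that the imaginary frequencies found in \cite{Bruneton,Quiros,KS26} are not an artifact of symmetry; (C) our geometric hypotheses fail, because the gradient of the field is not timelike, the slices are not compact, or only part of each slice inflates.

Scenario (C) would require a local version of (R1), which we have not obtained. It would also be interesting to find the optimal constant under the additional condition $p\leq\rho$. Our results place it between $\frac13\ln3$ and $\ln2$.

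\end{document}
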